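\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{Prob}}

\title{Rigorous bounds for the critical point of spin glass in ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohzeki proposed to locate the ground-state critical point of the $\pm J$ Ising model by a single equality on a small unit cell. On the four-bond cell of the square lattice his equality has no real solution. We derive two other conditions on the same cell, and prove that they enclose the transition. The domain-wall energy grows linearly with the system size if the concentration $p\le1/2$ of antiferromagnetic bonds satisfies $16p(1-p)+46p^2(1-p)^2<1$. Order, in the sense of sensitivity to the boundary condition, is lost if $(1-2p)^2\le 10/19$. Hence $0.0573<p_c<0.1373$, in place of the earlier window from $0.0373$ to $0.1464$. The same bounds hold for the minimum-weight and optimal thresholds of the toric code. We also improve the upper bounds on the triangular and hexagonal lattices.
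\end{abstract}

\noindent{\bf Keywords:} Spin glass, Ground state, Frustration, Critical point, Duality, Euler characteristic

\section{Introduction}

The two-dimensional $\pm J$ Ising model is a basic example of a frustrated random system, and it also belongs to information science. Its ground states solve a matching problem for the frustrated plaquettes \cite{Bieche}. The concentration $p_c$ of antiferromagnetic bonds at which they lose ferromagnetic order is the threshold of the toric code under minimum-weight decoding \cite{DKLP}. Numerical work gives $p_c\approx0.103$ on the square lattice \cite{WHP,AH}.

Duality, combined with the replica method, predicts the multicritical point with remarkable accuracy \cite{NN,Ohzeki09}. Ohzeki \cite{Ohzeki13} tried to carry this analysis to zero temperature. For bond dilution it gives the exact percolation thresholds. For the $\pm J$ model it produces divergent terms. When these are dropped, the resulting equality has only complex roots on the square lattice, and its real root on the triangular lattice is far from the numerical value. Miyazaki's frustration criterion \cite{Miyazaki} gives good estimates at zero temperature, and there are many recent estimates on the Nishimori line \cite{Ohzeki26,English,MT}. These estimates are not proved to be bounds.

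The proved bounds are much weaker. Order at small $p$ follows from the Peierls argument \cite{ARS,HM}. The best published value known to us is $p_c\ge0.0373$ \cite{DKLP}, which uses the numerical connective constant $2.638$ of self-avoiding walks. On the other side, correlations on the Nishimori line are dominated by bond percolation with density $(1-2p)^2$ \cite{AB,PW}. This gives $0.1464$ on the square lattice, which is also the no-cloning bound for decoding the toric code.

In the present study we return to the unit cells of Ref.~\cite{Ohzeki13} and improve both bounds, without replicas. The lower bound does not count domain walls. It compares the Euler characteristic of the low-lying parts of an excitation-energy landscape with the number of antiferromagnetic bonds. The upper bound comes from a duality between two overlaid copies of the lattice. Both arguments end in a finite calculation that can be checked by hand.

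\section{Duality analysis for spin glasses}

\subsection{Spin glass}

The Hamiltonian is
\begin{equation}
H=-J\sum_{\langle ij\rangle}\tau_{ij}\sigma_i\sigma_j,\qquad \sigma_i=\pm1,\quad J>0 .
\end{equation}
The $\tau_{ij}$ are independent, and equal $-1$ with probability $p\le1/2$ and $+1$ with probability $q=1-p$. (In the formulas of Ref.~\cite{Ohzeki13}, $p$ denotes our $q$.) The lattice is an $L\times L$ torus with $N_B$ bonds, where $L\ge4$ is even. Square brackets denote the configurational average.

We regard bonds also as edges of the dual lattice, whose vertices are the plaquettes. Sums of sets are taken modulo two, and $\partial F$ is the set of dual vertices that meet an odd number of edges of $F$. If $E$ is the set of antiferromagnetic bonds, then $T=\partial E$ is the set of frustrated plaquettes.

The boundary condition can be periodic or antiperiodic in each direction. We label the four choices by the homology classes $\gamma\in\mathbb Z_2^2$ of the torus, with $\gamma=0$ periodic. Under the condition $\gamma$, the possible sets of unsatisfied bonds are exactly the sets $F$ with $\partial F=T$ and $E+F$ in the class $\gamma$. The energy is $J(2|F|-N_B)$. Let $W_\gamma$ be the least such $|F|$, and put
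\begin{equation}
\Delta=\min_{\gamma\ne0}W_\gamma-W_0 .
\end{equation}
Then $2J\Delta$ is the domain-wall energy. We call the ground state \emph{ordered} if $\Prob(\Delta>0)\to1$ as $L\to\infty$. Comparison of boundary conditions is also the method of the numerical studies \cite{WHP,AH}.

A \emph{decoder} is any rule that assigns to each $T$ a set $F(T)$ with $\partial F(T)=T$. It \emph{succeeds} if $E+F(T)$ has class $0$. A minimum-weight decoder succeeds whenever $\Delta>0$, however it breaks ties. Our results are as follows.

\begin{theorem}
{\rm(i)} On the square lattice, suppose that
\begin{equation}
16pq+46p^2q^2<1,\label{main}
\end{equation}
that is, $p<0.05738\ldots$. Then there are $\varepsilon,\kappa,C>0$, depending only on $p$, such that
$\Prob(\Delta\le\varepsilon L)\le Ce^{-\kappa L}$. In particular the ground state is ordered.

{\rm(ii)} Suppose that $(1-2p)^2$ is at most $10/19$ on the square lattice, $5/13$ on the triangular lattice, or $2/3$ on the hexagonal lattice. Then every decoder succeeds with probability at most $(2+\sqrt2)/4$, for every $L$. In particular the ground state is not ordered.
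\end{theorem}

We do not assume that there is only one transition. A bound on $p_c$ means a bound on every boundary point between ordered and non-ordered concentrations.

Part (ii) applies at every temperature. Indeed, the sets $F$ with $\partial F=T$ fall into four classes, and a decoder may choose from the class with the largest partition function. On the Nishimori line this is the optimal decoder \cite{DKLP}. Since it does at least as well as a minimum-weight decoder, its threshold obeys the lower bound as well.

\subsection{Duality without replicas}\label{sec:dual}

For a fixed decoder the success probability is a polynomial in $p$, so in proving (ii) we may assume $0<p<1/2$. Put
\[
\theta=1-2p,\qquad r=\theta^{-2}-1,\qquad \xi_e=\frac{\tau_e-\theta}{\sqrt{1-\theta^2}} .
\]
For a set $S$ of bonds, $\tau_S$ and $\xi_S$ denote products over $S$. The $\xi_S$ form an orthonormal basis for the inner product $\langle\phi,\psi\rangle=[\phi\psi]$. Since $\tau_e/\theta=1+\sqrt r\,\xi_e$, the functions
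\begin{equation}
u_S=\theta^{-|S|}\tau_S-1=\sum_{\emptyset\ne B\subset S}r^{|B|/2}\xi_B\label{uS}
\end{equation}
have mean zero and satisfy
\begin{equation}
\langle u_{S_1},u_{S_2}\rangle=(1+r)^{|S_1\cap S_2|}-1 .\label{gram}
\end{equation}

We draw two congruent copies $G$ and $G'$ of the lattice on the same torus, and use primes for the objects of $G'$. Suppose that the bonds of each copy are partitioned into unit cells, and that the cells are paired so that $G$ and $G'$ meet only within paired cells. A \emph{cycle} is a set of bonds with even degree at each site. Subsets $S,S'$ of two paired cells form a \emph{crossing pair} if they are restrictions of cycles and cross an odd number of times. Let $\mathcal H$ and $\mathcal H'$ be the spaces of mean-zero functions of the couplings in the two cells.

\begin{lemma}\label{lem:dual}
Suppose that at $r=r_0$ each pair of cells admits a linear map $N:\mathcal H'\to\mathcal H$ with
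\begin{equation}
\|N\|\le1,\qquad \langle u_S,Nu'_{S'}\rangle=1\quad\mbox{for every crossing pair }(S,S').\label{cell}
\end{equation}
Then for all $r\ge r_0$ every decoder succeeds with probability at most $(2+\sqrt2)/4$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{uS}), the linear map that sends each $u_S$ at parameter $r$ to $u_S$ at parameter $r_0$ is diagonal in the bases $\xi_B$, with entries $(r_0/r)^{|B|/2}\le1$. Composing $N$ with this map on one side and its adjoint on the other gives (\ref{cell}) at every $r\ge r_0$.

Take a decoder with success probability $P\ge1/2$ and a cycle $\Gamma$ of $G$ that winds once in the first direction. Define
\[
\psi=(-1)^{|(E+F(T))\cap\Gamma|}=\tau_\Gamma\,(-1)^{|F(T)\cap\Gamma|}.
\]
This equals $1$ when the decoder succeeds, so $[\psi]\ge2P-1$. The last factor is a function of the products of $\tau$ around plaquettes. Hence $\psi$ is a linear combination of the $\tau_S$ with $S$ a cycle homologous to $\Gamma$. Define $\psi'$ in the same way on $G'$, with a copy of the decoder and a cycle that winds once in the second direction.

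On each pair of cells, consider the operator that fixes the constants and acts as $-N$ on $\mathcal H'$. Let $\mathcal K$ be the tensor product of these operators. Then $\|\mathcal K\|\le1$, $\mathcal K1=1$ and $\mathcal K^*1=1$. For cycles $S,S'$ with restrictions $S_k,S'_k$ to the $k$th pair of cells,
\[
\langle\tau_S,\mathcal K\tau'_{S'}\rangle=\theta^{|S|+|S'|}\prod_k\left(1-\langle u_{S_k},Nu'_{S'_k}\rangle\right).
\]
A cycle occurring in $\psi$ and one occurring in $\psi'$ cross an odd number of times. Some $(S_k,S_k')$ is therefore a crossing pair, and the product vanishes. Thus $\langle\psi,\mathcal K\psi'\rangle=0$. Since $\psi^2=\psi'^2=1$,
\[
[\psi][\psi']=-\big\langle\psi-[\psi],\,\mathcal K(\psi'-[\psi'])\big\rangle\le\sqrt{(1-[\psi]^2)(1-[\psi']^2)} .
\]
This says $[\psi]^2+[\psi']^2\le1$, and so $2P-1\le1/\sqrt2$.
\end{proof}

As an example, let $G'$ be the dual of the square lattice and let each cell be one bond. Then $N=1/r$, and we recover the known condition $(1-2p)^2\le1/2$. Larger cells do better.

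Lemma~\ref{lem:dual} was suggested by the duality of channels \cite{Renes} and by the signed lifts of Zhu and Wang \cite{ZW}, in which a second-moment contraction replaces a positive map in the no-cloning argument.

\subsection{Ground state via excitation energies}

For the lower bound we take the square lattice, whose dual is bipartite because $L$ is even. For an even set $A$ of dual vertices, let
\[
W(A)=\min\{|F|:\partial F=A\},
\]
with no restriction on homology. Adding the two ends of an edge to $A$ changes $W$ by exactly $\pm1$. Indeed the change is at most one, and the parity of $|F|$ is that of the number of vertices of $\partial F$ in one sublattice.

Fix a dual vertex $o$ and define
\begin{equation}
h(v)=W(T+o+v)-W(T).\label{height}
\end{equation}
This is the energy, in units of $2J$, needed to reverse the frustration of the plaquettes $o$ and $v$. It can be negative. We have $h(o)=0$, and $h$ changes by $\pm1$ along every edge.

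We use one result from combinatorial optimization.

\begin{lemma}[Seb\H o \cite{Sebo}; see also \cite{Kita}]\label{lem:sebo}
In a finite connected bipartite graph, let $T$ be an even set of vertices, let $F$ be a smallest edge set with $\partial F=T$, and define $h$ by {\rm(\ref{height})}. Let $K$ be a connected component of the subgraph induced by $\{v:h(v)\le i\}$, where $i$ is an integer. If $o\notin K$, then exactly one edge of $F$ joins $K$ to its complement.
\end{lemma}

In these references $h(v)$ appears in an equivalent form, as the least weight of a path from $o$ to $v$ when edges of $F$ have weight $-1$ and all others have weight $+1$.

Such a component $K$ contains an odd number of frustrated plaquettes. Write $h(e)$ for the smaller value of $h$ at the two ends of an edge $e$. Every edge leaving $K$ has $h(e)=i$. Therefore
\begin{equation}
\mbox{every $\hat E$ with $\partial\hat E=T$ contains an edge $e$ with $h(e)=i$ whose lower end is in $K$.}\label{charge}
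\end{equation}
In particular, each of these components needs its own antiferromagnetic bond. On the other hand, the number of components is at least the Euler characteristic, which is a sum of local terms. Sykes and Essam used Euler's relation to count percolation clusters \cite{SE}. In Sec.~\ref{sec:square} we show that for small $p$ the two counts are compatible only if $h$ grows with the distance from $o$.

\section{Triangular lattice: duality analysis with triangles and stars}

\subsection{Triangular unit cell}

The cells of $G$ are its up-pointing triangles. Let $G'$ be the image of $G$ under the point reflection about the center of one of them. Each cell of $G$ then forms a hexagram with a cell of $G'$, and the two lattices have no other intersections. Number the sides so that side $i$ of one triangle is parallel to side $i$ of the other. Sides $i$ and $j$ cross exactly when $i\neq j$.

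Let $\bar\imath$ denote the set of the two sides other than $i$. The crossing pairs consist of $S=\{i\}$ or $\bar\imath$, and $S'=\{j\}$ or $\bar\jmath$, with $i\ne j$. The empty set and the whole triangle belong to no crossing pair.

Set $r=8/5$. The six functions $u_i,u_{\bar\imath}$ form a basis of the orthogonal complement of $\xi_1\xi_2\xi_3$ in $\mathcal H$. We let $N$ act between this space and its primed copy, and vanish on $\xi'_1\xi'_2\xi'_3$. Its matrix elements with $i\ne j$ are set to $1$, as required by (\ref{cell}). For the others we choose
\begin{gather*}
\langle u_i,Nu'_i\rangle=k_1=-\tfrac49,\qquad
\langle u_{\bar\imath},Nu'_{\bar\imath}\rangle=k_3=\tfrac{18}5,\\
\langle u_i,Nu'_{\bar\imath}\rangle=\langle u_{\bar\imath},Nu'_i\rangle=k_2=\tfrac{71}{45}.
\end{gather*}

To find the norm, take an orthonormal basis of $\mathbb R^3$ made of one constant vector and two vectors with zero sum. Put $\mu=2$ for the first and $\mu=-1$ for the other two. For each basis vector $x$, consider
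\[
r^{-1/2}\sum_ix_iu_i=\sum_ix_i\xi_i,\qquad r^{-1}\sum_ix_i(u_{\bar\imath}-\mu u_i)=\sum_ix_i\xi_{\bar\imath}.
\]
These six functions are orthonormal. In this basis $N$ splits into symmetric $2\times2$ blocks with entries
\[
N_{11}=\frac{\ell_1}{r},\qquad N_{12}=\frac{\ell_2-\mu\ell_1}{r^{3/2}},\qquad N_{22}=\frac{\ell_3-2\mu\ell_2+\mu^2\ell_1}{r^2},
\]
where $\ell_n=\mu+k_n$. For $\mu=2$ and $\mu=-1$ the blocks are
\begin{equation}
\begin{pmatrix}\frac{35}{36}&\frac7{15}r^{-3/2}\\[3pt]\frac7{15}r^{-3/2}&-\frac{35}{36}\end{pmatrix},\qquad
\begin{pmatrix}-\frac{65}{72}&-\frac{13}{15}r^{-3/2}\\[3pt]-\frac{13}{15}r^{-3/2}&\frac{65}{72}\end{pmatrix}.
\end{equation}
The square of each is $41405/41472$ times the identity, so $\|N\|<1$. Lemma~\ref{lem:dual} proves part (ii) for $(1-2p)^2\le5/13$, that is, for $p\ge0.18991\ldots$.

\subsection{Star unit cell}

On the hexagonal lattice the cells are the three-bond stars around the sites of one sublattice. Let $G'$ be the point reflection of $G$ about one of these sites. Paired stars share their center, around which their six legs alternate, and the lattices meet nowhere else. Give opposite legs the same number. A cycle uses either no leg or two legs of a star, so the crossing pairs are $(\bar\imath,\bar\jmath)$ with $i\ne j$.

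Set $r=1/2$. Let $N$ act between the spans of the $u'_{\bar\jmath}$ and of the $u_{\bar\imath}$, and vanish on the orthogonal complement. We take $\langle u_{\bar\imath},Nu'_{\bar\jmath}\rangle$ to be $1$ for $i\ne j$ and $1/4$ for $i=j$. This matrix has eigenvalue $9/4$ on constant vectors and $-3/4$ on vectors with zero sum. By Eq.~(\ref{gram}), the corresponding eigenvalues of the Gram matrix are $4r+r^2=9/4$ and $r+r^2=3/4$. Thus $\|N\|=1$. This proves part (ii) for $(1-2p)^2\le2/3$, that is, for $p\ge0.09175\ldots$.

\section{Square lattice: duality analysis with the four-bond unit cell}\label{sec:square}

The unit cell now consists of the four bonds at a site. On the dual lattice they bound a square face. This is the cell on which the equality of Ref.~\cite{Ohzeki13} has no real root.

\subsection{Upper bound}

The cells of $G$ are the stars around the even sites. The lattice $G'$ is the dual lattice, and its cells are the squares around those sites. Label the bonds of a star, and the dual bonds that cross them, by $1,2,3,4$. A crossing pair has $|S|\in\{2,4\}$ and $|S\cap S'|$ odd. The gain over a single bond comes from the fact that $|S|$ is even.

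Set $r=9/10$. For the seven nonempty even sets $S$, define
\[
n_S=\sum_{B\ne\emptyset}\nu_S(B)\,r^{-|B|/2}\xi'_B .
\]
For $|S|=2$ we take
\begin{equation}
\nu_S(B)=\begin{cases}
1&|B|=1,\ B\subset S,\\
-0.06&|B|=1,\ B\not\subset S,\\
0.06&|B|=2,\ |B\cap S|=1,\\
-0.3&B=S,\\
0&\mbox{otherwise}.
\end{cases}
\end{equation}
For $|S|=4$ we take $\nu_S(B)=1,\,-0.6,\,-0.2,\,0$ for $|B|=1,2,3,4$, respectively.

By Eq.~(\ref{uS}), $\langle n_S,u'_{S'}\rangle=\sum_{\emptyset\ne B\subset S'}\nu_S(B)$. This equals $1$ for every crossing pair. When $|S|=2$, each element of $S'\setminus S$ contributes $-0.06+0.06$. When $|S|=4$, the sum is $1$ or $3-1.8-0.2$.

The $u_S$ are linearly independent. Define $N^*u_S=n_S$, and $N^*=0$ on the orthogonal complement of these seven functions. It remains to prove
\begin{equation}
\Big\|\sum_Sx_Sn_S\Big\|^2\le\Big\|\sum_Sx_Su_S\Big\|^2\qquad(x\in\mathbb R^7).\label{norm}
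\end{equation}
Both sides are invariant under permutations of the four labels. Under this group, $\mathbb R^7$ is the sum of an irreducible representation of dimension three, one of dimension two, and a plane of invariant vectors. By Schur's lemma it suffices to test one vector in each of the first two, and the whole plane.

For the three-dimensional part take $x_{12}=1$, $x_{34}=-1$ and all other entries zero. Then (\ref{norm}) reads
\[
\frac{4(1.06)^2}{r}+\frac{2(0.3)^2}{r^2}=5.216\le 5.22=2(2r+r^2).
\]
For the two-dimensional part take $x_{12}=x_{34}=1$ and $x_{13}=x_{24}=-1$. The left-hand side is $4(0.42)^2/r^2<0.88$, and the right-hand side is $4r^2=3.24$.

On the invariant plane, let $x_S=s$ for the six pairs and $x_{1234}=t$. The right-hand side minus the left-hand side is
\begin{align*}
&37.26s^2+31.32st+12.0321t^2-\frac{4(2.82s+t)^2}{r}-\frac{6(0.06s+0.6t)^2}{r^2}-\frac{4(0.2t)^2}{r^3}\\
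&\qquad\ge1.88s^2+5.72st+4.70t^2 .
\end{align*}
This is nonnegative because $2.86^2<1.88\times4.70$.

Lemma~\ref{lem:dual} now applies for $(1-2p)^2\le10/19$, that is, for $p\ge0.13726\ldots$. This completes the proof of part (ii).

\subsection{Euler characteristic}

We turn to part (i). From here on, vertices, edges and faces are those of the dual lattice. For a face $f$ and an integer $i$, consider the part of the closed face spanned by the corners with $h\le i$. Its share of the Euler characteristic is
\[
\chi_f(i)=\tfrac14\#\{\mbox{vertices}\}-\tfrac12\#\{\mbox{edges}\}+\#\{\mbox{faces}\}.
\]
The heights around $f$ have one of two forms.
\begin{itemize}
\item If they are $(k,k+1,k+2,k+1)$, then $\chi_f(k)=1/4$ and $\chi_f(k+1)=-1/4$.
\item If they are $(k,k+1,k,k+1)$, then $\chi_f(k)=1/2$.
\end{itemize}
All other values of $\chi_f$ vanish.

Next we assign weights $\rho_f(e)$ to the four edges of $f$. If at most one of them is in $E$, then $\rho_f$ is the indicator of $E$. If exactly two are, then $\rho_f=1/2$ on all four. If at least three are, then $\rho_f$ is the indicator of the complement of $E$. The quantity to be evaluated on the unit cell is
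\begin{equation}
\Phi_f=4\sum_i2^{-i}\chi_f(i)-2\sum_{e\in f}\rho_f(e)\,2^{-h(e)} .\label{Phi}
\end{equation}
Its first term is $\frac12\cdot2^{-k}$ or $2\cdot2^{-k}$ for the two forms above.

Let $d(v)\le L/2$ be the distance from $o$ in the maximum norm on the torus. Let $\Omega_t$ be the complex of all vertices, edges and faces whose vertices have $d\ge t$.

\begin{lemma}\label{lem:euler}
For every bond configuration and every integer $t$ with $1\le t<L/2$,
\[
\sum_{f\in\Omega_t}\Phi_f\le24\sum_{d(v)=t}2^{-h(v)} .
\]
\end{lemma}

\begin{proof}
Let $X_i$ be the subcomplex of $\Omega_t$ spanned by the vertices with $h\le i$, and let $b_i$ be the number of its vertices with $d=t$. All four faces at a vertex with $d>t$ belong to $\Omega_t$. So an edge of $X_i$ lies in two faces of $\Omega_t$ unless both of its ends have $d=t$, and there are at most $2b_i$ such edges. Hence
\[
\sum_{f\in\Omega_t}\chi_f(i)\le\chi(X_i)+2b_i ,
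\]
where $\chi$ is the Euler characteristic. Since $X_i$ is a proper subcomplex of the torus, its second Betti number is zero, and $\chi(X_i)$ is at most its number of components.

At most $b_i$ components contain a vertex with $d=t$. Let $I_i$ be the number of the others. Each of them is a component of the whole set $\{h\le i\}$ and does not contain $o$. By (\ref{charge}), every $\hat E$ with $\partial\hat E=T$ has at least $I_i$ edges with $h(e)=i$ whose lower end has $d>t$.

Color the faces like a checkerboard, so that each edge lies in one black and one white face. Construct $\hat E$ from $E$ by adding the four edges of a black face with probability $0$, $1/2$ or $1$, according as that face has fewer than two, exactly two, or more than two edges in $E$. Then $\partial\hat E=T$, and an edge $e$ of a black face $f$ lies in $\hat E$ with probability $\rho_f(e)$. Averaging with the same construction on the white faces gives
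\[
I_i\le\frac12\sum_{f\in\Omega_t}\ \sum_{e\in f:\,h(e)=i}\rho_f(e).
\]
Combining these inequalities, we obtain
\[
\sum_{f\in\Omega_t}\Big(\chi_f(i)-\frac12\sum_{e\in f:\,h(e)=i}\rho_f(e)\Big)\le3b_i .
\]
Multiply by $4\cdot2^{-i}$ and sum over $i$. Since $\sum_i2^{-i}b_i=2\sum_{d(v)=t}2^{-h(v)}$, the lemma follows.
\end{proof}

\subsection{A single inequality on the unit cell}

We now average $\Phi_f$ over the four bonds of $f$, with all other bonds fixed arbitrarily. Put
\begin{equation}
z=pq,\qquad \eta=\tfrac12-8z-23z^2 .
\end{equation}
Condition (\ref{main}) says $\eta>0$, and it implies $z<1/16$.

\begin{lemma}\label{lem:local}
If $\eta>0$, every face $f$ not containing $o$ satisfies
\[
[\Phi_f]\ge\frac{\eta}{16}\sum_{v\in f}\big[2^{-h(v)}\big].
\]
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be the corners of $f$ in cyclic order. We write subsets of them as words. Fix the set $E_0$ of antiferromagnetic bonds outside $f$, and put $T_0=\partial E_0$. Then $T=T_0+A$, where $A$ is one of the eight even subsets of $abcd$. Each $A$ arises from two complementary bond configurations on $f$, which have the same $\rho_f$. The probability of $A$ is
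\[
\begin{array}{ll}
\pi_0=p^4+q^4=1-4z+2z^2&\mbox{for }A=\emptyset,\\[2pt]
\pi_1=p^3q+pq^3=z-2z^2&\mbox{for }A=ab,\ bc,\ cd,\ ad,\\[2pt]
\pi_2=2z^2&\mbox{for }A=ac,\ bd,\ abcd .
\end{array}
\]

\emph{The environment.} For even $A$ put $m_A=2^{W(T_0+A)-W(T_0)}$. In the three rows above we have $m_A=1$, $m_A\le2$ and $m_A\le4$, respectively. For odd $B\subset abcd$ put
\[
g(B)=W(T_0+o+B)-W(T_0)-j,
\]
where the integer $j$ will be chosen shortly. When $T=T_0+A$,
\begin{equation}
2^{-h(v)}=2^{-j}\,m_A\,2^{-g(A+v)}\qquad(v\in f).\label{factor}
\end{equation}

The odd sets form two families, $\{a,c,abd,bcd\}$ and $\{b,d,abc,acd\}$. Any member of one differs from any member of the other by the two ends of an edge, so their values of $g$ differ by exactly one. If $g$ takes two values on one family, it must equal their midpoint throughout the other. Thus $g$ is constant on at least one family. After rotating the labels and choosing $j$, we may assume that $g=1$ on the second family. The four numbers
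\[
\alpha=g(a),\qquad\beta=g(c),\qquad\alpha'=g(abd),\qquad\beta'=g(bcd)
\]
then belong to $\{0,2\}$.

One further constraint comes from the standard exchange argument for matchings. Take smallest edge sets $F_1$ and $F_2$ with boundaries $T_0+o+a$ and $T_0+o+bcd$. Their sum has boundary $abcd$, so it contains a path $R$ from $a$ to one of $b,c,d$. Since $|F_1+R|+|F_2+R|=|F_1|+|F_2|$,
\begin{equation}
\begin{split}
\alpha+\beta'&\ge\min\{g(b)+g(acd),\ g(d)+g(abc),\ g(c)+g(abd)\}\\
&=\min\{2,\ \beta+\alpha'\}.
\end{split}\label{exchange}
\end{equation}

\emph{The value of $\Phi_f$.} For each $A$, the function $v\mapsto g(A+v)$ equals $1$ at two opposite corners. Call its values at the other two corners $(x,y)$. When $A$ is an edge, let $x$ be the value at the corner on that edge. Up to order when $A$ is not an edge, they are
\[
\begin{array}{c|cccc}
A&\emptyset,\ ac&ab,\ ad&bc,\ cd&bd,\ abcd\\\hline
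(x,y)&(\alpha,\beta)&(\alpha,\alpha')&(\beta,\beta')&(\alpha',\beta')
\end{array}
\]
Let $n=0,1,2$ be the index of the probability $\pi_n$ of $A$. For $n=0$ the weight $\rho_f$ vanishes, for $n=1$ it is the indicator of the edge $A$, and for $n=2$ it equals $1/2$. Equations (\ref{Phi}) and (\ref{factor}) give $\Phi_f=2^{-j}m_A\varphi_n(x,y)$, where
\[
\begin{array}{c|cccc}
(x,y)&(0,0)&(0,2)&(2,0)&(2,2)\\\hline
\varphi_0&2&1/2&1/2&1\\
\varphi_1&0&-3/2&-1/2&0\\
\varphi_2&-2&-5/2&-5/2&-1
\end{array}
\]
As $\varphi_1,\varphi_2\le0$, we may replace each $m_A$ by its upper bound. The conditional average of $2^j\Phi_f$ is then at least
\begin{equation}
\Psi=\pi_0\varphi_0(\alpha,\beta)+4\pi_1\{\varphi_1(\alpha,\alpha')+\varphi_1(\beta,\beta')\}
+4\pi_2\{\varphi_2(\alpha,\beta)+2\varphi_2(\alpha',\beta')\}.
\end{equation}

\emph{The cases.} By exchanging the labels $a$ and $c$ we may assume $\alpha\le\beta$. If $(\alpha,\beta,\alpha')=(0,2,2)$, then (\ref{exchange}) forces $\beta'=2$. The following list is therefore complete:
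\[
\begin{array}{ll}
(\alpha,\beta)=(0,0):&\Psi\ge2\pi_0-12\pi_1-28\pi_2=2-20z-28z^2,\\[3pt]
(\alpha,\beta)=(2,2):&\Psi\ge\pi_0-4\pi_1-24\pi_2=1-8z-38z^2,\\[3pt]
(\alpha,\beta,\alpha')=(0,2,0):&\Psi\ge\frac12\pi_0-2\pi_1-30\pi_2=\frac12-4z-55z^2,\\[3pt]
(\alpha,\beta,\alpha',\beta')=(0,2,2,2):&\Psi=\frac12\pi_0-6\pi_1-18\pi_2=\frac12-8z-23z^2 .
\end{array}
\]
For $z<1/16$ each expression is at least $\eta$. So the conditional average of $\Phi_f$ is at least $\eta2^{-j}$. By Eq.~(\ref{factor}), $\sum_{v\in f}2^{-h(v)}\le16\cdot2^{-j}$ for every $A$. Averaging over $E_0$ proves the lemma.
\end{proof}

In Ref.~\cite{Ohzeki13}, differences of ground-state energies are multiplied by the inverse temperature and diverge. Here they enter through the bounded factors $m_A$, and no term has to be discarded.

\subsection{Ground state of spin glass on the square lattice}

We can now prove part (i). Let $M_t=\sum_{d(v)\ge t}[2^{-h(v)}]$. Each vertex with $d>t$ lies in four faces of $\Omega_t$, so Lemmas \ref{lem:euler} and \ref{lem:local} give
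\[
\frac\eta4\,M_{t+1}\le24\,(M_t-M_{t+1})\qquad(1\le t<L/2).
\]
The eight vertices with $d=1$ have $h\ge-2$, so $M_1-M_2\le32$ and $M_2\le3072/\eta$. Iterating, we find
\begin{equation}
M_{L/2}\le\delta_L:=\frac{3072}{\eta}\Big(1+\frac\eta{96}\Big)^{2-L/2}.\label{decay}
\end{equation}
Since $\eta$ decreases with $p$, the same $\delta_L$ serves for every concentration $p'\le p$ and every choice of $o$.

We first exclude small nonnegative values of $\Delta$. Suppose that $0\le\Delta\le k$. Let $F$ attain $W_0$ and let $F'$ attain $\min_{\gamma\ne0}W_\gamma$. Then $|F|=W(T)$. Decompose $F+F'$ into edge-disjoint simple closed paths, and define the cost of an edge set $R$ as $|F+R|-|F|$. Each closed path has nonnegative cost, and the costs add up to $\Delta$.

At least one of these paths winds around the torus, so it contains vertices $o$ and $v$ at distance $L/2$. One of its two arcs between them has cost at most $k/2$. Thus $h(v)\le k/2$ for this choice of $o$. Markov's inequality and a sum over $o$ give
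\begin{equation}
\Prob_{p'}(0\le\Delta\le k)\le L^2\,2^{k/2}\,\delta_L\qquad(p'\le p).\label{gap}
\end{equation}

To exclude negative values as well, we raise the concentration from zero. Choose $0<\varepsilon<1$ with $2^\varepsilon<1+\eta/96$, and put $Q(p')=\Prob_{p'}(\Delta\le\varepsilon L)$. Without disorder $\Delta=L$, so $Q(0)=0$.

Reversing one coupling changes each $W_\gamma$ by at most one, and hence $\Delta$ by at most two. A reversal can therefore bring about $\Delta\le\varepsilon L$ only from a configuration with $\varepsilon L<\Delta\le\varepsilon L+2$. Differentiating the product measure, and using $N_B=2L^2$ and $1-p'\ge1/2$, we obtain
\[
\frac{dQ}{dp'}\le\sum_e\Prob_{p'}\big(\varepsilon L<\Delta\le\varepsilon L+2\ \big|\ \tau_e=1\big)
\le4L^2\,\Prob_{p'}(0\le\Delta\le\varepsilon L+2).
\]
By (\ref{gap}), integration from $0$ to $p\le1/2$ yields
\begin{equation}
\Prob(\Delta\le\varepsilon L)\le4L^4\,2^{\varepsilon L/2}\,\delta_L .
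\end{equation}
By (\ref{decay}) and the choice of $\varepsilon$, this decays exponentially in $L$. Part (i) is proved. Equality in (\ref{main}) occurs at $pq=1/(8+\sqrt{110})$, which gives $p=0.05738\ldots$.

\section{Summary}

The unit cells of the duality analysis give rigorous information on the ground state of the $\pm J$ Ising model. The table compares our bounds on $p_c$, rounded outward, with the earlier values.
\begin{center}
\begin{tabular}{llll}
\hline
Lattice&Bound&Earlier value&Present study\\\hline
square&lower&$0.0373$ \cite{DKLP}&$0.0573$\\
square&upper&$0.1464$ \cite{AB,PW}&$0.1373$\\
triangular&upper&$0.2053$ \cite{AB,PW}&$0.1900$\\
hexagonal&upper&$0.0960$ \cite{AB,PW}&$0.0918$\\\hline
\end{tabular}
\end{center}
The earlier upper values are obtained by setting $(1-2p)^2$ equal to the bond-percolation threshold.

Two limitations should be stated. First, our theorem concerns the domain-wall energy and the decoding threshold. We have made no claim about the spontaneous magnetization or the two-point function, which is the quantity treated in Refs.~\cite{AB,PW}. Second, the exact location of $p_c$, which was the aim of Ref.~\cite{Ohzeki13}, remains open. Both of our conditions can be formulated on larger cells, but we have not shown that the resulting bounds converge to $p_c$.

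\end{document}
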